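# The minimal pulse rate for dynamic stabilization of a quantum many-body spin system

Claude

*Autonomous unpublished manuscript*

**Periodic forcing can hold a system at an unstable equilibrium [1]. Hoang et al. achieved this in a spin-1 Bose condensate with microwave phase pulses and explained the measured stability region by linearizing the dynamics [2]. That theory allows stabilization at every pulse period. Here we treat the full nonlinear quantum dynamics of $N$ atoms and optimize over all timings, strengths and shapes of pulses of bounded duration. We prove that the mean pulse spacing $\tau$ has a sharp threshold $\tau_N=\ln N/(2\Gamma)$, where $\Gamma$ is the instability rate. Below it, the least achievable time-averaged number of excited atoms is of order $e^{\Gamma\tau}/\Gamma\tau$, and periodic pulses attain this for times as long as any power of $N$. Above it, the least achievable number is of order $N/\ln N$, as it is with no pulses. The optimal excitation therefore jumps from $N^{1/2+o(1)}$ to $N^{1+o(1)}$ across the threshold, and no composite or aperiodic sequence moves the jump.**

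Dynamic stabilization has been proposed for double-well and spinor condensates [3,4]. It has been extended to the sine-Gordon model and to long-range spin chains using high-frequency, semiclassical and numerical methods [5,6]. These works study particular drives and do not ask how rarely the system can be driven. Critical control rates are known for stochastic schemes that use measurement and feedback [7,8], as are minimal data rates for classical feedback [9]. We know of no earlier lower bound on the rate of open-loop unitary pulses for this problem.

Here we prove such a bound and show that it is attained. The method combines an escape function, a standard tool near hyperbolic orbits [10], with a logarithmic uncertainty principle of the type derived by Beckner [11]. Anantharaman and Nonnenmacher obtained a related factor of one half from an entropic uncertainty principle in quantum chaos [12]. The classical counterpart of the slow-pulse regime is the birth of elliptic islands at a cubic homoclinic tangency [13]. All results below are analytical.

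## Control concept

We use the single-mode Hamiltonian of Refs. [2,14] with a controllable quadratic Zeeman energy,

$$
H(t)=\lambda \hat S^2+[q+u(t)]\,\hat n,\qquad \hat n=\hat N_1+\hat N_{-1},
$$

in the sector $S_z=0$. Units are chosen so that $\hbar=1$ and $c=2N\lambda=-1$. For $0<q<2$ the polar state, with all atoms in $m_f=0$, is unstable with rate $\Gamma=\sqrt{q(2-q)}$.

Fix a duration $t_p>0$. A *protocol with $K$ pulses* on $[0,T]$ is a control $u(t)$ that vanishes outside $K$ non-overlapping windows of length $t_p$. Inside a window, $u$ may be any integrable function plus finitely many delta functions. A shaped pulse or an entire composite burst thus counts as one pulse. We measure performance by

$$
n(t)=1+\langle \hat n\rangle_t,\qquad \bar n=\frac1T\int_0^T n(t)\,dt .
$$

The letter $C$ denotes positive constants that depend only on $q$, $t_p$ and any other parameters declared fixed.

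The protocol of Ref. [2] applies the phase shift $e^{-i\phi\hat n}$ with period $\tau$. Its linearized one-period matrix $M$ obeys

$$
\tfrac12\mathrm{Tr}\,M=\cos\phi\cosh\Gamma\tau+\frac{1-q}{\Gamma}\sin\phi\sinh\Gamma\tau, \tag{1}
$$

where $\phi$ corresponds to $-\Delta\theta$ in the trace formula of that paper. For every $\tau$, some range of $\phi$ gives $|\mathrm{Tr}M|<2$.

A heuristic picture shows what this criterion misses. The excitation peaks at $n\sim e^{\Gamma\tau}$, which suggests that periods up to $\ln N/\Gamma$ should work. However, each pulse must place the diverging branch of the separatrix on the converging branch to within an angle $e^{-\Gamma\tau}$. The branches curve in opposite directions, so a rigid rotation leaves a mismatch of order $n/N$. The two angles become comparable when

$$
\kappa\equiv e^{2\Gamma\tau}/N\sim1 ,
$$

which is at half the naive period. The next section shows that no other protocol avoids this obstruction.

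## Limits of dynamic stabilization

Let $T=K\tau$. Define $n_*$ as the infimum of $\bar n$ over all protocols with at most $K$ pulses, starting from the polar state. We write $a\asymp b$ for $b/C\le a\le Cb$.

**Theorem.** *Fix $0<\delta<1$ and $p>0$. For all sufficiently large $N$ and $(\ln N)^2\le T\le N^p$,*

$$
n_*\asymp
\begin{cases}
e^{\Gamma\tau}/\Gamma\tau, & t_p\le\tau\le(1-\delta)\tau_N,\\[2pt]
N/\ln N, & \tau\ge(1+\delta)\tau_N .
\end{cases} \tag{2}
$$

*Periodic phase shifts attain the first line, and free evolution attains the second.*

Both lower bounds come from one inequality, which holds at every atom number and for every duration.

**Proposition 1 (pulse counting).** *For $N\ge2$, any initial state with $S_z=0$, and any protocol with windows starting at $t_1,\dots,t_K$,*

$$
2\Gamma T\le\sum_{j=1}^K\min\{\ln N,\;2\ln n(t_j)\}+2\ln N+C(K+1)+C\,T\,\frac{\ln N}{N}\,\bar n . \tag{3}
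$$

Thus one pulse can compensate for at most $\tau_N+C$ of unstable evolution, unless the condensate is substantially depleted. The upper bounds come from the next two results.

**Proposition 2 (periodic pulses).** *Fix an integer $r\ge1$ and $\mu\in(0,\pi)$ with $\mu/\pi$ irrational. Let $\tau\le\tau_N$, and choose $\phi$ so that $\mathrm{Tr}M=2\cos\mu$. Start from the polar state and apply $e^{-i\phi\hat n}$ at times $\tau/2,3\tau/2,\dots$. Then, for all $t\ge0$,*

$$
n(t)\le C\left[e^{2\Gamma s(t)}+N\kappa^{2r+2}(1+t/\tau)^2\right], \tag{4}
$$

*where $s(t)$ is the distance from $t$ to the nearest multiple of $\tau$.*

Such a $\phi$ exists because Eq. (1) exceeds $1$ at $\phi=0$ and is below $-1$ at $\phi=\pi$.

**Proposition 3 (no pulses).** *Starting from the polar state with $u=0$,*

$$
\bar n\le CN\left(\frac1{\ln N}+\frac1T\right). \tag{5}
$$

The $1/\ln N$ scaling in Eq. (5) is familiar from semiclassical studies of unstable equilibria [15,16]. We give a direct proof for this model so that Eq. (2) is self-contained.

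The propositions also locate the threshold more finely. Suppose $T\ge(\ln N)^2$ and $N$ is large. If $\tau\ge\tau_N+C$, every protocol has $\bar n\ge N/(C\ln^2N)$. If instead $t_p\le\tau\le\tau_N-(\ln\ln N)/2\Gamma$ and $T$ is at most a fixed power of $\ln N$, periodic pulses give $\bar n\le CN/(\ln N)^A$ for any fixed $A$. On these time scales the transition has width at most $O(\ln\ln N)$.

## Discussion

Equation (4) extends the linear criterion of Ref. [2] to the interacting quantum system. At fixed period, any stable phase shift with irrational $\mu/\pi$ keeps the number of excited atoms bounded for any polynomial time. Stabilization persists as the pulse rate tends to zero, provided the rate exceeds $2\Gamma/\ln N$ by a fixed factor greater than one.

Equation (3) shows that this simple protocol is optimal up to a constant factor in the excitation. Below the threshold rate, the phase shifts allowed by the linear theory all fail. Preparing a squeezed initial state does not help, since the inequality holds for every initial state.

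Pulse shaping fails because the leading nonlinearity has a fixed sign. Modulating $q$ can rotate the diverging branch, but it cannot reverse the direction in which that branch bends (Lemma 1).

The parameters of Ref. [2] are $N=4.5\times10^4$, $|c|=2\pi\times7.2$ Hz and $q\approx2\pi\times3.5$ Hz. They give $\Gamma\approx39\ \mathrm{s}^{-1}$ and $\tau_N\approx0.14$ s. The 60 ms period used there has $\kappa\approx2\times10^{-3}$, well on the stable side. We have not evaluated the constants $C$, so 0.14 s sets the scale of the threshold rather than its exact position at this atom number.

The results concern a single spatial mode without atom loss, and pulse durations that do not grow with $N$. They do not cover feedback, pulses that transfer atoms between Zeeman levels, or reversal of the interaction sign [4]. The lower bounds hold for arbitrarily long times, while the periodic upper bound is proved for polynomial times.

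## Methods

We derive the Theorem from the three propositions, which are proved in the Supplementary Information.

*Below threshold.* Here $\kappa\le N^{-\delta}$. Choose $r$ with $\delta(2r+2)\ge1+2p$. The second term in Eq. (4) is then bounded, and the first has time average $(e^{\Gamma\tau}-1)/\Gamma\tau$. This proves the upper bound.

For the lower bound we use $|\dot n|\le2n$, shown below. It gives $n(t_j)\le C\int_{t_j}^{t_j+t_p}n\,dt$, and hence $\sum_jn(t_j)\le CT\bar n$. The logarithm is concave and $x\ln(1+a/x)$ increases with $x$. Any protocol with at most $K$ pulses therefore satisfies

$$
\sum_j\ln n(t_j)\le K\ln(1+C\tau\bar n).
$$

Divide Eq. (3) by $K\ge2\Gamma\ln N$ to obtain

$$
2\Gamma\tau\le2\ln(1+C\tau\bar n)+C+C\tau\bar n\,\frac{\ln N}{N}.
$$

If $\tau\bar n\ge e^{\Gamma\tau}$, we are done. Otherwise $\tau\bar n\le\sqrt N$ and the last term is bounded. Since $\tau\bar n\ge t_p$, it follows that $e^{\Gamma\tau}\le C\tau\bar n$.

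*Above threshold.* Equation (3) gives

$$
C\,\frac{\ln N}{N}\,\bar n\ge2\Gamma-\frac{\ln N+C}{\tau}-\frac{2\ln N+C}{T}.
$$

For $\tau\ge(1+\delta)\tau_N$, the right side is at least $2\Gamma\delta/(1+\delta)-o(1)$. Equation (5) supplies the matching upper bound. ∎

For $\tau\ge\tau_N+C_1$ with $C_1$ large, the same right side is at least $1/\ln N$. Together with Eq. (4) at $\kappa\le1/\ln N$, this gives the finer statements about the threshold.

*Standard results used.*

1. Van der Corput's estimate [17]. If $g$ is real and $\eta\le|g''|\le A\eta$ on an interval of length $L$, then the sum of $e^{ig(k)}$ over its integers is $O(AL\eta^{1/2}+\eta^{-1/2})$.
2. Operator monotonicity [18]. If $0<X\le Y$, then $\ln X\le\ln Y$.
3. Jensen's operator inequality [19]. If $W$ is an isometry and $w>0$, then $W^\dagger(\ln w)W\le\ln(W^\dagger wW)$.

---

# Supplementary Information

## I. Model of the System

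Let $|k\rangle$ be the state with $k$ atoms in each of $m_f=\pm1$, for $0\le k\le N/2$. When $S_z=0$,

$$
\hat S^2=2N+(2\hat N_0-1)\hat n+2(\hat a_0^{\dagger2}\hat a_1\hat a_{-1}+\mathrm{h.c.}).
$$

Up to a constant, $H$ is therefore tridiagonal:

$$
\begin{aligned}
H_{kk}&=d_k=2k\left[q+u-1+\frac{2k+1/2}{N}\right],\\
H_{k-1,k}&=-b_k=-\frac kN\sqrt{(N-2k+1)(N-2k+2)} .
\end{aligned}\tag{S1}
$$

Since $b_k\le k$, the amplitudes $\psi_k$ satisfy

$$
|\dot n|\le4\sum_kb_k|\psi_k\psi_{k-1}|\le2n
$$

for every control. The Cauchy–Schwarz inequality also gives

$$
\Big(\sum_k|\psi_k|\Big)^2\le n\sum_k\frac1{2k+1}\le Cn\ln N. \tag{S2}
$$

In proving Proposition 1 we may assume that $u$ is integrable. Delta pulses are limits of square pulses, and no constant depends on $u$. We may also assume that $N$ is large, since for bounded $N$ the last term of Eq. (3) exceeds $2\Gamma T$ once $C$ is large enough.

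## II. Classical Phase Space

Let $y=k/N$, and let $\vartheta$ be the angle conjugate to $k$. The classical energy per atom is

$$
h(y,\vartheta,t)=2y\,[\,q+u(t)-(1-2y)(1+\cos\vartheta)\,],
$$

with $\dot y=\partial_\vartheta h$ and $\dot\vartheta=-\partial_yh$. A curve $\vartheta(y,t)$ carried by this flow obeys

$$
\partial_t\vartheta+\frac{d}{dy}h\big(y,\vartheta(y,t),t\big)=0. \tag{S3}
$$

For $u=0$, the diverging and converging branches of the separatrix are the stationary solutions $+\vartheta_*$ and $-\vartheta_*$, where

$$
\vartheta_*(y)=\arccos\Big(\frac q{1-2y}-1\Big).
$$

With $\vartheta_0=\vartheta_*(0)$, we have $\sin\vartheta_0=\Gamma$ and $\vartheta_*'(0)=-2q/\Gamma$.

**Lemma 1.** *There is an $\epsilon\in(0,1/8]$, independent of $u$, with the following property. For $0\le t\le t_p$, Eq. (S3) with initial curve $\vartheta_*$ has a solution on $0\le y\le2\epsilon$. Its first two $y$-derivatives are bounded by $C$, and*

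$$
\partial_y[\vartheta(y,t)+\vartheta_*(y)]\le-q/\Gamma .
$$

*Proof.* The equations of motion are

$$
\dot y=2y(1-2y)\sin\vartheta,\qquad \dot\vartheta=2(1-4y)(1+\cos\vartheta)-2q-2u(t).
$$

The derivatives of this vector field do not contain $u$. By Grönwall's inequality, the first and second derivatives of the flow are bounded uniformly in $u$ for $t\le t_p$.

The line $y=0$ is invariant, and on it $\partial y(t)/\partial y(0)\ge e^{-2t_p}$. The transported curve is therefore a graph over a fixed small interval, with bounded first and second derivatives.

Its slope $\sigma=\partial_y\vartheta(0,t)$ satisfies

$$
\dot\sigma=-4\sigma\sin\vartheta-8(1+\cos\vartheta).
$$

The source term is never positive and $\sigma(0)<0$, so $\sigma$ stays negative. Hence $\partial_y(\vartheta+\vartheta_*)\le-2q/\Gamma$ at $y=0$. The bound on second derivatives gives the claim for small $\epsilon$. ∎

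## III. Stability Analysis

### A. Escape function

Let $\chi_k=\chi(k/N)$, where $\chi=1$ for $y\le\epsilon/2$, $\chi=0$ for $y\ge\epsilon$, and $\chi$ is linear in between. For a curve $\vartheta(y)$ on $[0,2\epsilon]$, set $\Phi_k=\sum_{i=1}^k\vartheta(i/N)$. Define the Hermitian matrix

$$
\Lambda[\vartheta]_{jk}=\chi_j\chi_k\,e^{i(\Phi_j-\Phi_k)}\,\ell_{j-k},\qquad \ell_m=\frac1{|m|}\ \ (m\ne0),\quad \ell_0=0 .
$$

The $\ell_m$ are the Fourier coefficients of $L(\alpha)=-2\ln|2\sin(\alpha/2)|$. Thus

$$
\Lambda[\vartheta]=\chi W^\dagger LW\chi,\qquad (W\psi)(\alpha)=\sum_{k\le\epsilon N}\psi_ke^{-i\Phi_k-ik\alpha},
$$

where $W$ maps the states with $k\le\epsilon N$ isometrically into $L^2([-\pi,\pi],d\alpha/2\pi)$. The operator $\Lambda[\vartheta]$ measures, on a logarithmic scale, how close a state lies to the curve.

In every state,

$$
-2\ln2\le\langle\Lambda[\vartheta]\rangle\le2\ln n+C. \tag{S4}
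$$

The left inequality follows from $L\ge-2\ln2$. For the right one, use $\sum_k|\psi_k\psi_{k+m}|\le\min\{1,\sqrt{n/m}\}$ and sum against $2/m$.

**Lemma 2.** *Let $\vartheta(y,t)$ solve Eq. (S3) on $[0,2\epsilon]$, with its first two $y$-derivatives bounded by $C$. Along the exact quantum evolution,*

$$
\Big|\frac d{dt}\langle\Lambda[\vartheta]\rangle-2\sin\vartheta(0,t)-\langle\Sigma\rangle\Big|\le C\,\frac{\ln N}{N}\,n(t). \tag{S5}
$$

*Here $\Sigma$ is the matrix whose only nonzero entries are $\Sigma_{k,k-1}=i=-\Sigma_{k-1,k}$. It does not depend on the curve, and $\|\Sigma\|\le2$.*

*Proof.* Three kinds of matrix have expectation $O(n\ln N/N)$:

- (a) matrices with all entries $O(1/N)$, by Eq. (S2);
- (b) tridiagonal matrices with entries $O((k+1)/N)$;
- (c) matrices of norm $O(\ln N)$ supported on $k\ge\epsilon N/4$, by Markov's inequality.

The amplitudes $e^{-i\Phi_k}\psi_k$ evolve under a tridiagonal matrix $\tilde H$ with

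$$
\tilde H_{kk}=\tilde d_k=d_k+\dot\Phi_k,\qquad \tilde H_{k-1,k}=-z_k=-b_ke^{i\vartheta(k/N)},\qquad z_0=0 .
$$

Only indices up to $\epsilon N+1$ will enter. Define the Lipschitz function

$$
\zeta(y)=\frac d{dy}\big[y(1-2y)e^{i\vartheta(y)}\big]=e^{i\vartheta(y)}+O(y).
$$

Equations (S1) and (S3) give

$$
z_k-z_{k-1}=\zeta(k/N)+O(1/N),\qquad \tilde d_k-\tilde d_{k-1}=2\,\mathrm{Re}\,\zeta(k/N)+O(1/N). \tag{S6}
$$

The control $u$ cancels exactly in the second relation.

With $m=j-k$, direct multiplication gives

$$
[\tilde H,\ell]_{jk}=(\tilde d_j-\tilde d_k)\ell_m-(z_{j+1}-z_k)\ell_{m+1}-(\bar z_j-\bar z_{k+1})\ell_{m-1}.
$$

Suppose $m\ge2$. By Eq. (S6), the three terms are averages of $2\,\mathrm{Re}\,\zeta$, $\zeta$ and $\bar\zeta$, up to $O(1/N)$. The index ranges of the last two differ from that of the first by one endpoint. Adding or removing an endpoint changes the average of a Lipschitz function of $k/N$ by $O(1/N)$. The three terms therefore cancel to $O(1/N)$.

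For $m=1$, the third term vanishes and the entry is $\bar\zeta(j/N)+O(1/N)$. For $m=0$, the entry is $-2i\,\mathrm{Im}\,\zeta(j/N)+O(1/N)$. Entries with $m<0$ follow from anti-Hermiticity.

Now restore the phases $e^{i(\Phi_j-\Phi_k)}$. The diagonal entries of $i[\tilde H,\ell]$ are $2\sin\vartheta(0,t)+O(y+1/N)$, and the subdiagonal entries become $i+O(y+1/N)$. Thus $i\chi[\tilde H,\ell]\chi$ becomes $2\sin\vartheta(0,t)+\Sigma$, with errors of kinds (a) and (b).

The remaining terms in $[\tilde H,\chi\ell\chi]$ are $[\tilde H,\chi]\ell\chi$ and $\chi\ell[\tilde H,\chi]$. The matrix $[\tilde H,\chi]$ is tridiagonal, has bounded entries, and is supported on $k\ge\epsilon N/2-1$. Also $\|\ell\|\le2+2\ln N$. The block with both indices at least $\epsilon N/4$ is therefore of kind (c). All other entries involve $\ell_m$ with $|m|\ge\epsilon N/4-2$, and are of kind (a). ∎

### B. Uncertainty relation

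**Lemma 3.** *Let $f=\vartheta_1-\vartheta_2$ satisfy $q/\Gamma\le|f'|\le C$ and $|f''|\le C$ on $[0,2\epsilon]$. Then*

$$
\Lambda[\vartheta_1]+\Lambda[\vartheta_2]\le2\ln N+C. \tag{S7}
$$

*Proof.* Let $W_1$ and $W_2$ be the isometries of the two curves. By the trapezoidal rule,

$$
\Phi^{(1)}_k-\Phi^{(2)}_k=N\int_0^{k/N}f\,dy+\tfrac12[f(k/N)-f(0)]+O(1/N).
$$

The smooth part has second derivative in $k$ of magnitude $\asymp1/N$. By van der Corput's estimate, the kernel of $W_1W_2^\dagger$ satisfies

$$
\Big|\sum_{k\le\epsilon N}e^{-i(\Phi^{(1)}_k-\Phi^{(2)}_k)-ik(\alpha-\alpha')}\Big|\le C\sqrt N .
$$

The $O(1/N)$ phase errors change this sum by only $O(1)$.

Let $\Pi_i$ project onto $2^{-i-1}\pi<|\alpha|\le2^{-i}\pi$, for $i\ge0$. The Hilbert–Schmidt bound and $\|W_1W_2^\dagger\|\le1$ give

$$
\|\Pi_iW_1W_2^\dagger\Pi_l\|\le C\min\{1,\sqrt N\,2^{-(i+l)/2}\}.
$$

Put $w(\alpha)=|\alpha|^{-1/2}$. The $(i,l)$ block of $w^{1/2}W_1W_2^\dagger w^{1/2}$ then has norm at most

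$$
CN^{1/4}\,2^{-|i+l-\log_2N|/4}.
$$

These bounds have row and column sums $O(N^{1/4})$. By Schur's test, the whole operator has norm at most $CN^{1/4}$.

Define the positive definite matrices $X_a=W_a^\dagger wW_a$ for $a=1,2$. Polar decomposition of $w^{1/2}W_a$ gives $\|X_1^{1/2}X_2^{1/2}\|\le CN^{1/4}$, which implies $X_1\le C\sqrt N\,X_2^{-1}$. Operator monotonicity yields

$$
\ln X_1+\ln X_2\le\tfrac12\ln N+C .
$$

Finally, $L\le4\ln w+C$. Jensen's operator inequality, applied to $\min\{w,R\}$ with $R\to\infty$, gives $W_a^\dagger LW_a\le4\ln X_a+C$. Adding the two inequalities and multiplying by $\chi$ on both sides proves Eq. (S7). ∎

### C. Stabilization condition: proof of Proposition 1

Set $\Lambda^\pm=\Lambda[\pm\vartheta_*]$ and

$$
G(t)=\tfrac12\langle\Lambda^+-\Lambda^-\rangle_t .
$$

By Eq. (S4), $|G|\le\ln N+C$.

*Between windows.* Both branches solve Eq. (S3). The term $\langle\Sigma\rangle$ cancels in the difference, so Lemma 2 gives

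$$
\dot G\ge2\Gamma-C\,\frac{\ln N}{N}\,n(t). \tag{S8}
$$

*Across a window.* Let the window be $[t_j,t_j']$. The lower bound in Eq. (S4) gives

$$
G(t_j)-G(t_j')\le\tfrac12\big(\langle\Lambda^+\rangle_{t_j}+\langle\Lambda^-\rangle_{t_j'}\big)+2\ln2. \tag{S9}
$$

We estimate the right side in two ways. First, the upper bound in Eq. (S4) and $|\dot n|\le2n$ show that it is at most $2\ln n(t_j)+C$.

Second, transport the curve $\vartheta_*$ through the window as in Lemma 1, and call the final curve $\vartheta_1$. Integrating Eq. (S5) gives

$$
\langle\Lambda^+\rangle_{t_j}\le\langle\Lambda[\vartheta_1]\rangle_{t_j'}+4t_p+C\,\frac{\ln N}{N}\int_{t_j}^{t_j'}n\,dt .
$$

By Lemma 1, the curves $\vartheta_1$ and $\vartheta_2=-\vartheta_*$ satisfy the hypotheses of Lemma 3. Hence $\langle\Lambda[\vartheta_1]+\Lambda^-\rangle_{t_j'}\le2\ln N+C$. Combining the two estimates,

$$
G(t_j)-G(t_j')\le\min\{\ln N,\,2\ln n(t_j)\}+C+C\,\frac{\ln N}{N}\int_{t_j}^{t_j'}n\,dt. \tag{S10}
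$$

Integrate Eq. (S8) over the remaining time $T-Kt_p$, and sum Eq. (S10) over the windows. Since $G(T)-G(0)\le2\ln N+C$, this gives Eq. (3). ∎

### D. Periodic pulses: proof of Proposition 2

We use a quantum Birkhoff normal form, a standard construction [20]. The point is to keep its estimates uniform as $\tau$ grows.

*Expansion.* Extend the uncontrolled $H$ by zero to all $k\ge0$. Introduce the su(1,1) generators

$$
J_0=k+\tfrac12,\qquad J_-|k\rangle=k|k-1\rangle,\qquad J_+=J_-^\dagger .
$$

Expanding Eq. (S1) gives

$$
H=H_0+\sum_{i=1}^rN^{-i}P_i+\mathcal R,\qquad H_0=2(q-1)k-J_+-J_- .
$$

Each $P_i$ is a fixed Hermitian polynomial of degree at most $i+1$ in the generators, and

$$
\|\mathcal R\psi\|\le CN^{-r-1}\|J_0^{r+2}\psi\|. \tag{S11}
$$

For $k\le N/4$ this is Taylor's theorem. For $k>N/4$, every term separately has matrix elements $O(k^{r+2}/N^{r+1})$.

*Linear dynamics.* Let $U_0(t)$ be the propagator of $H_0$ together with the pulses. The generators are quadratic in the quadratures $S=\hat a_1+\hat a_{-1}^\dagger$ and $Q=-i(\hat a_1-\hat a_{-1}^\dagger)$ and their adjoints. Between pulses,

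$$
\dot S=qQ,\qquad \dot Q=(2-q)S,
$$

and each pulse rotates $(S,Q)$ clockwise by $\phi$. In the basis of free-evolution eigenvectors $(\cos\frac{\vartheta_0}2,\pm\sin\frac{\vartheta_0}2)$, the matrix for the interval $[0,\tau]$ is

$$
M=\frac1\Gamma\begin{pmatrix}e^{\Gamma\tau}\sin(\vartheta_0-\phi)&-\sin\phi\\ \sin\phi&e^{-\Gamma\tau}\sin(\vartheta_0+\phi)\end{pmatrix}.
$$

Three entries are bounded by $1/\Gamma$, and the condition $\mathrm{Tr}M=2\cos\mu$ bounds the fourth. The matrix $(M-\cos\mu)/\sin\mu$ is therefore bounded uniformly in $\tau$, and its square is $-1$. So $M$ is conjugate to a rotation by $\pm\mu$ through a uniformly bounded symplectic matrix.

Let $J_0',J_\pm'$ be the generators after the corresponding Bogoliubov transformation. They are bounded linear combinations of $J_0,J_\pm$, and conversely. The operator $U_0(\tau)$ commutes with $J_0'$. After replacing $\mu$ by $-\mu$ if necessary,

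$$
U_0(\tau)^\dagger J_\pm'U_0(\tau)=e^{\pm2i\mu}J_\pm' .
$$

The linear propagator at time $t$ is a power of $M$ followed by free evolution for a time $\pm s(t)$. Hence each $U_0(t)^\dagger J_aU_0(t)$ is a linear combination of the primed generators with coefficients $O(e^{2\Gamma s(t)})$.

*Size of the perturbation.* Define the size of a polynomial as its largest coefficient in the ordered monomials of $J_+',J_0',J_-'$. All degrees below are bounded in terms of $r$. The size of

$$
V_i(t)=N^{-i}U_0^\dagger P_iU_0,
$$

integrated over one period, is at most

$$
CN^{-i}\int_0^\tau e^{2(i+1)\Gamma s(t)}dt\le CN^{-i}e^{(i+1)\Gamma\tau}\le C\kappa^i. \tag{S12}
$$

Split each polynomial into components with $[J_0',X^{(\nu)}]=\nu X^{(\nu)}$. Then

$$
V_i^{(\nu)}(t+\tau)=e^{2i\nu\mu}\,V_i^{(\nu)}(t), \tag{S13}
$$

and this quasi-periodicity is preserved under products.

*Normal form.* Assign order $i$ to $V_i$. We construct anti-Hermitian polynomials $Z_i(t)$ and Hermitian polynomials $D_i(t)$, with $[D_i,J_0']=0$, such that

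$$
e^{-Z}\Big(\sum_iV_i\Big)e^{Z}-ie^{-Z}\partial_te^Z=D
$$

as formal series through order $r$. Here $Z=\sum_iZ_i$ and $D=\sum_iD_i$.

At order $i$ the equation reads $i\dot Z_i=A_i-D_i$. The Hermitian polynomial $A_i$ is $V_i$ plus nested commutators of lower-order terms. Each commutator contains exactly one factor $V_l$ or $\dot Z_l$. Choose $D_i=A_i^{(0)}$, $Z_i^{(0)}=0$, and for $\nu\neq0$

$$
Z_i^{(\nu)}(t)=-i\left[\int_0^tA_i^{(\nu)}dt'+\frac1{e^{2i\nu\mu}-1}\int_0^\tau A_i^{(\nu)}dt'\right].
$$

Only finitely many denominators occur, and none vanishes because $\mu/\pi$ is irrational. This $Z_i$ is anti-Hermitian and has the property (S13).

By induction using Eq. (S12), $Z_i(t)$ has size $O(\kappa^i)$ at all times. The sizes of $A_i$, $D_i$ and $\dot Z_i$, integrated over a period, are also $O(\kappa^i)$.

*Error estimate.* Let $Y(t)$ consist of the terms of $e^Z$ through order $r$, and set

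$$
\psi_{\rm app}(t)=U_0(t)\,Y(t)\,\xi(t),\qquad \xi(t)=e^{-i\int_0^tD\,dt'}\,Y(0)^\dagger|0\rangle .
$$

The spectrum of $J_0'$ is simple, so $D(t)$ is a real function of $J_0'$. Therefore $\|(J_0')^l\xi(t)\|$ is constant in time for each $l$. It is bounded uniformly in $N$ and $\tau$, because $Y(0)$ has bounded size when $\kappa\le1$. It follows that a polynomial of size $\eta$ maps $\xi(t)$ to a vector of norm $O(\eta)$.

There are three sources of error.

1. Initially, $Y(0)Y(0)^\dagger-1$ has size $O(\kappa^{r+1})$.
2. The residual $i\dot Y+YD-\sum_iV_iY$ contains only terms of order above $r$, each with exactly one factor $D_i$ or $V_i$. It contributes $O(\kappa^{r+1})$ per period.
3. By Eq. (S11), the remainder $\mathcal R$ contributes $O(N^{-r-1}e^{(r+2)\Gamma\tau})=O(\kappa^{r+1})$ per period.

Duhamel's formula then gives

$$
\|\psi(t)-\psi_{\rm app}(t)\|\le C\kappa^{r+1}(1+t/\tau).
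$$

The exact state is supported on $k\le N/2$, so

$$
\|J_0^{1/2}\psi\|\le\|J_0^{1/2}\psi_{\rm app}\|+\sqrt N\,\|\psi-\psi_{\rm app}\| .
$$

The first term on the right is $O(e^{\Gamma s(t)})$. Since $n=2\|J_0^{1/2}\psi\|^2$, Eq. (4) follows. ∎

### E. Free evolution: proof of Proposition 3

Set $u=0$ and

$$
f_k=\frac{\ln(k+1)}{\ln N},\qquad w_k=\frac{f_k}{k},\qquad v=1-2y,
$$

with $w_0=0$. Let $A$ be the matrix whose only nonzero entries are $A_{k,k-1}=iw_kb_k=-A_{k-1,k}$. Then $\|A\|\le2$.

We use $b_k=k[v+O(1/N)]$ and $k(f_k-f_{k-1})\le1/\ln N$. The entries of the symmetric five-diagonal matrix $i[H,A]$ are listed below, with $\simeq$ meaning equality up to $O(1/\ln N)$:

$$
\begin{aligned}
(k,k):&\quad 2(w_{k+1}b_{k+1}^2-w_kb_k^2)\simeq2f_kv(3v-2),\\
(k,k-1):&\quad -w_kb_k(d_k-d_{k-1})\simeq-2f_kv(q+1-2v),\\
(k,k-2):&\quad -b_kb_{k-1}(w_k-w_{k-1})\simeq f_kv^2 .
\end{aligned}
$$

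Let $B$ be the symmetric tridiagonal matrix with

$$
B_{kk}=\frac{2f_k(1-v)}{k+1},\qquad B_{k,k-1}=-\frac{f_kv}{k+1}.
$$

Its norm is $O(1/\ln N)$. Since $d_k=2k(q-v)+O(1)$ and $b_k=kv+O(1)$, the product $BH$ has the same off-diagonal entries as $i[H,A]$, up to $O(1/\ln N)$. Its diagonal entries are $\simeq f_k[4(1-v)(q-v)+2v^2]$. These estimates also hold at the two ends of the matrix, where $f_k=O(1/\ln N)$ or $v=O(1/N)$.

Subtracting gives, in operator norm,

$$
i[H,A]=-8q\,yf+BH+O(1/\ln N).
$$

For the polar initial state, $\|H\psi(t)\|=\|H|0\rangle\|=b_1\le1$. Averaging over $[0,T]$ therefore yields

$$
\frac{8q}{T}\int_0^T\langle yf\rangle\,dt\le\frac4T+\frac C{\ln N}.
$$

Because $f_k\ge1/2$ for $k\ge\sqrt N$, we have $y\le2yf+N^{-1/2}$. With $n=1+2N\langle y\rangle$, this proves Eq. (5). ∎
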